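\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\U}{{\mathbf U}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Commuting Hamiltonians in Onsager algebras]
{Higher commuting Hamiltonians\\ in generalized $p$-Onsager algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

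\maketitle

\begin{center}{\bf Abstract}\end{center}

Kuniba and Pasquier asked whether the Uglov--Ivanov integrals of motion of
$H=\sum_i\kappa_ib_i$ have an analogue in the generalized $p$-Onsager algebra
$O_p(\g)$. We prove that for generic $p$, nonzero scalar couplings $\kappa_i$
and every affine Lie algebra $\g\neq A^{(1)}_1$, only the polynomials in $H$
commute with $H$. For $\g=A^{(1)}_{n-1}$ we show that the whole hierarchy
reappears when neighbouring couplings commute up to a factor $p^2$.
The centralizer of $H$ is then commutative, and the higher Hamiltonians are
given by a closed formula. A Hamiltonian reduction turns them into commuting
formal series in $p-1$ with coefficients in the Onsager algebra, which deform
the Uglov--Ivanov Hamiltonians at generic scalar couplings.

\section{Introduction}

For $n\ge3$, the algebra $O_p(A^{(1)}_{n-1})$ has generators $b_i$ $(i\in\Z_n)$
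subject to
\begin{equation}\label{rel}
\begin{split}
&b_ib_j=b_jb_i\qquad(j\neq i\pm1),\\
&b_i^2b_j-(p^2+p^{-2})b_ib_jb_i+b_jb_i^2=b_j\qquad(j=i\pm1).
\end{split}
\end{equation}
Baseilhac and Belliard \cite{BB} attached an algebra $O_p(\g)$ of this kind to
every affine Lie algebra $\g$. The subject of this paper is the Hamiltonian
\begin{equation}\label{H}
H=\sum_i\kappa_ib_i .
\end{equation}
For $\g=A^{(1)}_{n-1}$ and $p=1$, Uglov and Ivanov \cite{UI} found that,
whatever the couplings $\kappa_i$, it is the first of an infinite sequence of
commuting elements
\begin{equation}\label{form}
I_m=\sum_i\kappa_iS^{(m)}_i,\qquad S^{(0)}_i=b_i\qquad(m\ge0).
\end{equation}
See also \cite{BCP}. This is the higher rank version of the mechanism behind
Onsager's solution of the Ising model \cite{On,DG}. For generic $p$, Kuniba and
Pasquier \cite{KP} realized the $b_i$ as energy densities of XXZ type chains.
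They singled out the construction of higher Hamiltonians inside
$O_p(A^{(1)}_{n-1})$ as an outstanding problem \cite[Sec.~3.3]{KP}, and asked for
a $p$-analogue of (\ref{form}) for general $\g$ \cite[Sec.~12]{KP}.

We first show that the problem, as it stands, has a negative answer.
If $p$ is generic, the $\kappa_i$ are nonzero scalars and $\g$ is any affine
Lie algebra other than $A^{(1)}_1$, then
\[
[A,H]=0,\ A\in O_p(\g)\quad\Longrightarrow\quad A\text{ is a polynomial in }H
\]
(Theorem \ref{th:no}). Twisted and exceptional types are included.

The second result is that for $A^{(1)}_{n-1}$ the obstruction disappears
if the couplings are quantized together with the algebra:
\begin{equation}\label{kap}
\kappa_{i+1}\kappa_i=p^2\kappa_i\kappa_{i+1},\qquad
\kappa_i\kappa_j=\kappa_j\kappa_i\quad(j\ne i\pm1),\qquad [\kappa_i,b_j]=0.
\end{equation}
The centralizer of $H$ is then commutative, and it contains an infinite family
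of exactly the form (\ref{form}) (Theorem \ref{th:yes}). When $O_p$ is realized
on words in the alphabet $\Z_n$, the densities for $m\ge1$ are
\begin{equation}\label{Sm}
S^{(m)}_i=(1-p^4)^{mn}[i,i+1,\dots,i+mn]+(1-p^4)^{mn-2}[i+1,\dots,i+mn-1].
\end{equation}
After a triangular change of basis, the $I_m$ tend to the Uglov--Ivanov
Hamiltonians as $p\to1$ (Theorem \ref{th:lim}).

The third result brings the couplings back to numbers. Besides the $I_m$, the
centralizer contains quantized Hamiltonians of the Volterra lattice formed by the
$\kappa_i$. Reducing with respect to these, we obtain commuting formal
series in $p-1$ with coefficients in the Onsager algebra alone. Their constant terms
are the Uglov--Ivanov Hamiltonians at any prescribed generic scalar couplings
(Theorem \ref{th:red}). Here $H$ itself is allowed to receive corrections.

The closest earlier results concern $A^{(1)}_1$. There $H$ does lie in an infinite
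commuting family for generic $p$ \cite{B,BK}. Enriquez \cite{E} constructed the
corresponding family in the associated graded algebra and bounded its size by
passing to a Poisson limit, a step that we also take. The words in (\ref{Sm})
generalize Terwilliger's alternating words \cite{T}, which Zhu \cite{Z} recently
used to compute centralizers in $O_p(A^{(1)}_1)$. In higher rank, commutative
subalgebras come from Sklyanin's transfer matrices \cite{Sk}, put in universal
form by Appel and Vlaar \cite{AV}. Our $I_m$ have the shape of such a transfer
matrix with an operator valued boundary matrix. Their commutativity is
proved by Gelfand's anti-involution trick, without the reflection equation.
The realization of $O_p$ on words is that of Kolb and Yakimov \cite{KY}.
Variables obeying (\ref{kap}) are familiar from the quantum Volterra model
\cite{V} and from Sevostyanov's work \cite{Se}. The proof of
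Theorem \ref{th:no} adapts the three-wave resonance criterion of Zakharov and
Schulman \cite{ZS}.

Section \ref{sec:def} fixes the notation and computes the flow generated by $H$ on
leading terms. Section \ref{sec:no} treats scalar couplings for all $\g$.
Section \ref{sec:yes} constructs the hierarchy for $A^{(1)}_{n-1}$,
Section \ref{sec:lim} gives its limit, and Section \ref{sec:red} carries out the
reduction. Section \ref{sec:sum} is a summary. Two computations are placed in
Appendices \ref{app:J} and \ref{app:lim}.
Throughout, $p$ is an indeterminate, and we set
\[
v=p^2,\qquad \F=\C(p),\qquad R=\{c\in\F\mid c\text{ is regular at }p=1\}.
\]
A bar denotes the value at $p=1$.

\section{General remarks and definitions}\label{sec:def}

\subsection{Onsager algebra $O_p(\g)$ and leading terms}
Let $\g$ be an affine Lie algebra with simple roots $\alpha_0,\dots,\alpha_{n'}$.
Scale the invariant form so that $(\alpha_i,\alpha_i)\in\Z_{>0}$, with
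$(\alpha_i,\alpha_i)=2$ for $A^{(1)}_{n-1}$. Let $U_p(\g)$ be the quantum affine
algebra over $\F$ with $k_ie_jk_i^{-1}=v^{(\alpha_i,\alpha_j)}e_j$. Let
$\U=\bigoplus_N\U_N$ be the graded algebra presented by the $f_i$ and the quantum
Serre relations. The Onsager algebra $O_p(\g)$ is the subalgebra of $U_p(\g)$
generated by $b_i=f_i+c_ik_i^{-1}e_i$ with $c_i\in\F^\times$.
Its defining relations are the Serre relations modified by lower terms
\cite{BB,Ko}. For $A^{(1)}_{n-1}$ and suitable $c_i$ they are (\ref{rel}).
We filter $O_p(\g)$ by $\deg b_i=1$. By \cite[Prop.~6.2]{Ko} or
\cite[Th.~A]{KY},
\begin{equation}\label{gr}
\operatorname{gr}O_p(\g)\simeq\U,\qquad b_i\mapsto f_i .
\end{equation}
Thus each nonzero element of $O_p(\g)$ has a leading term in some $\U_N$.

\subsection{Words}
Consider the vector space with basis $[w]$, where $w=(w_1,\dots,w_N)$ runs over
words in the alphabet $\{0,\dots,n'\}$. The content of $w$ is the vector $\nu$
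counting its letters. Put $(i,w)=\sum_k(\alpha_i,\alpha_{w_k})$.
The quantum shuffle product $*$ is associative and satisfies
\begin{equation}\label{sh}
[i]*[w]=\sum_{w=w'w''}v^{-(i,w')}[w'iw''],\qquad
[w]*[i]=\sum_{w=w'w''}v^{-(i,w'')}[w'iw''].
\end{equation}
Regard $x=\sum x_w[w]$ as the linear form $e_w:=e_{w_1}\cdots e_{w_N}\mapsto x_w$
on a free algebra. We use the following standard facts
\cite[1.2.3, 33.1.3]{L}, \cite{Ro}. The map $f_i\mapsto[i]$ identifies $\U$ with
the subalgebra generated by the letters. This subalgebra consists of all forms
vanishing on the ideal generated by the quantum Serre relations. The dimensions
of the $\U_N$ are the same as at $p=1$.

\subsection{Principal subalgebra}
Let $L$ be the quotient of $[\g,\g]$ by its center. We write $e_i,f_i,h_i$ for its
generators too, normalized by $[e_i,f_j]=\delta_{ij}h_i$ and
$[h_i,e_j]=(\alpha_i,\alpha_j)e_j$. It carries a nondegenerate invariant form with
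$\langle e_i,f_j\rangle=\delta_{ij}$, and the gradation $L=\bigoplus L_m$ with
$\deg e_i=-\deg f_i=1$. Set
\[
f=\sum_if_i,\qquad \s=\ker\ad f,\qquad \s_\pm=\bigoplus_{m>0}\s_{\pm m}.
\]
By \cite[Secs.~14.2, 14.3]{Kac}, $\s$ is abelian and $L=\s\oplus[f,L]$.
This sum is orthogonal. Hence $\s_+$ and $\s_-$ are in duality, and $\phi=\ad f$ is
invertible on $[f,L]$. One has $\s_0=0$, $\s_{-1}=\C f$ and $\s_1=\C\Lambda$, where
$\Lambda=\sum\lambda_ie_i$ with all $\lambda_i>0$.

Let $\n=\bigoplus_{m>0}L_m$ and $\hat\n=\prod_{m>0}L_m$. The form identifies
polynomial functions on $\hat\n$ with $\mathrm{Sym}(L_{<0})$. For such a function,
\emph{degree} refers to the gradation of $L$, and \emph{order} to the degree as a
polynomial. For $y\in\hat\n$ let $y_i$ be the coefficient of $e_i$, and put
\[
h(y)=\sum_iy_ih_i,\qquad Dy=[f,y]+h(y).
\]
Thus $Dy$ is the projection of $[f,y]$ to $\hat\n$. We also write $D$ for
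differentiation along this linear vector field.

\begin{lemma}\label{le:ker}
A polynomial $P$ on $\hat\n$ with $DP=0$ belongs to $\mathrm{Sym}(\s_-)$.
\end{lemma}

\begin{proof}
On $L_{<0}=\s_-\oplus\mathfrak m$, where $\mathfrak m=L_{<0}\cap[f,L]$, the
derivation $D$ acts as $-\ad f$. The space $\mathfrak m$ is a free $\C[\phi]$-module.
So $\mathfrak m^{\otimes j}$ is free over $\C[\phi_1,\dots,\phi_j]$, and
$\phi_1+\dots+\phi_j$ is injective on it for $j\ge1$.
\end{proof}

\subsection{The flow at $p=1$}
Let $x\in\U_N$ have coefficients $x_w\in R$. Then $\bar x$ is a linear form on
$U(\n)$. We identify it with the polynomial function $y\mapsto\bar x(e^y)$ of
degree $N$, which determines it. The product $*$ becomes the product of functions,
and $[i]$ becomes $y_i$. Put $F=\sum_i[i]$.

\begin{lemma}\label{le:flow}
The value of $(x*F-F*x)/(2(v-1))$ at $p=1$ is the derivative $\mathcal D\bar x$ of
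$\bar x$ along the vector field
\begin{equation}\label{flow}
\dot y=[f,y]+\frac{\ad y}{2}\coth\Bigl(\frac{\ad y}{2}\Bigr)h(y)
=Dy+\frac1{12}[y,[y,h(y)]]+O(y^5).
\end{equation}
\end{lemma}

\begin{proof}
For each position $k$ in a word $w$, write $w=w'w_kw''$. By (\ref{sh}), the
coefficient of $[w]$ that we seek is the value of $\bar x$ on
\[
\frac12\sum_k\bigl((w_k,w')-(w_k,w'')\bigr)e_{w'}e_{w''}
=[f,e_w]+\frac12\sum_k\bigl(h_{w_k}e_{w'}e_{w''}+e_{w'}e_{w''}h_{w_k}\bigr).
\]
This identity in $U(L)$ follows from $[f,e_w]=-\sum_ke_{w'}h_{w_k}e_{w''}$.
The derivation $e_j\mapsto\delta_{ij}$ of $U(\n)$ kills $[\n,\n]$, so it sends
$e^y$ to $y_ie^y$. Therefore the linear map taking $e_w$ to the displayed element
takes $e^y$ to
\[
[f,e^y]+\tfrac12\bigl(h(y)e^y+e^yh(y)\bigr).
\]
By the formula for the differential of the exponential map, this is the derivative
of $e^y$ along (\ref{flow}).
\end{proof}

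\section{$O_p(\g)$ Hamiltonians with scalar couplings}\label{sec:no}

\begin{theorem}\label{th:no}
Let $\g\neq A^{(1)}_1$ be an affine Lie algebra and let
$\kappa_0,\dots,\kappa_{n'}\in\F^\times$. The centralizer of
$H=\sum\kappa_ib_i$ in $O_p(\g)$ is $\F[H]$.
\end{theorem}

\subsection{Three-wave resonances}
The operator $\ad\Lambda\ad f$ acts on $L_0$ by
$\eta\mapsto\sum\lambda_i\alpha_i(\eta)h_i$. It is symmetric on the real span of the
$h_i$, where the form is positive definite, so it is diagonalizable.
Take eigenvectors $\eta_1,\eta_2,\eta_3$ with eigenvalues
$\sigma_1,\sigma_2,\sigma_3$, and nonzero numbers with
\[
k_1+k_2+k_3=0 .
\]
Define
\[
u_a=-\sum_{m\ge1}k_a^{m-1}\phi^{-m}\eta_a\in\hat\n,\qquad \xi_a=[\Lambda,\eta_a]
=\sigma_a\phi^{-1}\eta_a.
\]
Since $\Lambda$ commutes with $f$, we have
\begin{equation}\label{wave}
[f,u_a]=k_au_a-\eta_a,\qquad
[\Lambda,u_a]=\frac{\sigma_au_a+\xi_a}{k_a},\qquad [f,\xi_a]=\sigma_a\eta_a .
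\end{equation}
In particular $Du_a=k_au_a$ and $h(u_a)=\eta_a$. Each $u_a$ is orthogonal to $\s$.
For $S\in\s_-$ write $\{A,B,C\}=\langle S,[A,[B,C]]\rangle$ and set
\[
\Gamma(S)=\sum_{(a,b,c)}\{u_a,u_b,\eta_c\},
\]
summed over the six permutations of $(1,2,3)$. For $S\in\s_{-e}$ this is a
homogeneous polynomial of degree $e-2$ in the $k_a$.

\begin{proposition}\label{pr:res}
Let $\g\ne A^{(1)}_1$ and $S\in\s_{-e}$ with $e\ge2$. If $\Gamma(S)=0$ for all choices
of the $\eta_a$ and $k_a$, then $S=0$.
\end{proposition}

\begin{proof}
The form $\langle S,\cdot\,\rangle$ vanishes on $[f,L]$ and on $[\Lambda,L]$. Apply the
first fact to $[u_1,[u_2,\xi_3]]$ and the second to $[u_1,[u_2,\eta_3]]$.
By (\ref{wave}) this gives
\begin{gather*}
k_3\{u_1,u_2,\xi_3\}=\sigma_3\{u_1,u_2,\eta_3\}-\{\eta_1,u_2,\xi_3\}
-\{u_1,\eta_2,\xi_3\},\\
\Bigl(\frac{\sigma_1}{k_1}+\frac{\sigma_2}{k_2}\Bigr)\{u_1,u_2,\eta_3\}
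+\frac{\{\xi_1,u_2,\eta_3\}}{k_1}+\frac{\{u_1,\xi_2,\eta_3\}}{k_2}
+\{u_1,u_2,\xi_3\}=0 .
\end{gather*}
Eliminate $\{u_1,u_2,\xi_3\}$ and sum over permutations. The terms containing
$u_a,\xi_b,\eta_c$ all carry the factor $1/k_b$, and by the Jacobi identity
\[
\{\xi_b,u_a,\eta_c\}+\{u_a,\xi_b,\eta_c\}-\{\eta_c,u_a,\xi_b\}-\{u_a,\eta_c,\xi_b\}
=3\{u_a,\xi_b,\eta_c\}.
\]
Here $[\xi_b,\eta_c]=\eta_b\circ\eta_c$, for the symmetric product
\[
\eta\circ\eta'=\sum_i\lambda_i\alpha_i(\eta)\alpha_i(\eta')e_i\in L_1 .
\]
Only the component $-k_a^{e-2}\phi^{1-e}\eta_a$ of $u_a$ contributes to
$\{u_a,\xi_b,\eta_c\}$. Using $1/k_b+1/k_c=-k_a^2/(k_1k_2k_3)$, we obtain
\begin{equation}\label{amp}
\Bigl(\sum_a\frac{\sigma_a}{k_a}\Bigr)\Gamma(S)
=-\frac{3}{k_1k_2k_3}\sum_{a=1}^3k_a^{e}\,
\bigl\langle[S,\phi^{1-e}\eta_a],\,\eta_b\circ\eta_c\bigr\rangle ,
\end{equation}
where $\{b,c\}$ is the complement of $a$.

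For $e\ge2$ the polynomials $k_1^e$, $k_2^e$ and $(k_1+k_2)^e$ are linearly
independent. So the hypothesis implies that, for every $\eta\in L_0$, the element
$[S,\phi^{1-e}\eta]\in L_{-1}$ is orthogonal to all $\eta'\circ\eta''$. It is also
orthogonal to $\Lambda$, because $[\Lambda,S]=0$.

We claim that $\Lambda$ and the $\eta'\circ\eta''$ span $L_1$. Otherwise there are
numbers $c_i$, not all zero, with $\sum c_i=0$ and $\sum c_i\alpha_i^2=0$ on $L_0$.
On $L_0$ the roots $\alpha_1,\dots,\alpha_{n'}$ are independent and
$\sum a_i\alpha_i=0$, where $a_i>0$ are the Kac labels. If $n'\ge2$, the monomial
$\alpha_1\alpha_2$ occurs only in $\alpha_0^2$. Then $c_0=0$, so all $c_i$ vanish.
If $n'=1$, the two equations have a nonzero solution only for $a_0=a_1$, that is, for
$A^{(1)}_1$. This proves the claim.

Hence $[S,\phi^{1-e}\eta]=0$. Applying $(\ad f)^{e-1}$ gives $[S,L_0]=0$.
The relation $[\Lambda,S]=0$ now splits according to $L_0$-weights into $[e_i,S]=0$
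for all $i$. This forces $S=0$ \cite[Lemma~1.5]{Kac}.
\end{proof}

\subsection{Proof of Theorem \ref{th:no}}
If $A$ commutes with $H$, its leading term commutes with $\sum\kappa_i[i]$.
Rescaling the letters is an automorphism of $\U$. It therefore suffices to show that
the space $Z$ of elements of $\U_N$ commuting with $F$ is $\F F^N$. Indeed, one can
then subtract a multiple of $H^N$ from $A$ and use induction on the degree.

The elements of $Z$ with coefficients in $R$ form a direct summand of the $R$-span of
the words. So $Z$ has a basis whose values at $p=1$ are linearly independent.
By Lemma \ref{le:flow}, it remains to show that a nonzero polynomial $x$ of degree $N$
with $\mathcal Dx=0$ is a multiple of $\langle f,y\rangle^N$.

Let $P$ be the part of $x$ of lowest order, and $P''$ the part whose order is larger
by two. By (\ref{flow}),
\begin{equation}\label{two}
DP=0,\qquad (DP'')(y)+\tfrac1{12}\,dP_y\bigl([y,[y,h(y)]]\bigr)=0 .
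\end{equation}
Thus $P\in\mathrm{Sym}(\s_-)$ by Lemma \ref{le:ker}. Fix $y^0\in\s_+$ and let
$S\in\s_-$ be the differential of $P$ at $y^0$. Substitute
\[
y=y^0+\epsilon_1u_1+\epsilon_2u_2+\epsilon_3u_3
\]
in (\ref{two}). Since the $u_a$ are orthogonal to $\s$, we have
$dP_y=\langle S,\cdot\,\rangle$ for all $\epsilon_a$. Since $Dy^0=0$, the derivation
$D$ acts as $\sum k_a\epsilon_a\partial/\partial\epsilon_a$. So the coefficient of
$\epsilon_1\epsilon_2\epsilon_3$ in $DP''$ is a multiple of $k_1+k_2+k_3=0$.
The same coefficient in the other term is $\Gamma(S)/12$. Hence $\Gamma(S)=0$.

By homogeneity in the $k_a$, the same holds for each graded component of $S$.
Proposition \ref{pr:res} gives $S\in\C f$. As $y^0$ was arbitrary, $P$ is a multiple
of $\langle f,y\rangle^N$. No polynomial of degree $N$ has order above $N$, so $x=P$.
\qed

\begin{remark}
The space $Z$ is defined by linear equations over $\mathbb Q(p)$. So the theorem also
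holds for every transcendental $p\in\C$ and all $\kappa_i\in\C^\times$.
The exclusion of $A^{(1)}_1$ is necessary by \cite{B,BK}.
\end{remark}

\begin{remark}
The Hamiltonians $H_{\rm tr}$ and $H_{k,k'}$ of \cite{KP} have nonzero couplings.
The theorem does not deny that these spin chains have conserved charges. It says that
a charge which is not a polynomial in $H$ cannot be lifted to an element of $O_p(\g)$
commuting with $H$. Its conservation must use further relations valid in the
representation, such as the Temperley--Lieb relations.
\end{remark}

\section{$O_p(A^{(1)}_{n-1})$ Hamiltonians with $p$-commuting couplings}\label{sec:yes}

From now on $\g=A^{(1)}_{n-1}$ with $n\ge3$, and $O_p=O_p(\g)$ is presented by
(\ref{rel}). Let $\be_i$ $(i\in\Z_n)$ be the unit vectors of $\Z^n$.
The couplings (\ref{kap}) and their inverses generate the quantum torus $\T$, with basis
$\kappa^{\bd}$ $(\bd\in\Z^n)$ and product
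\[
\kappa^{\bd}\kappa^{\bd'}=p^{\omega(\bd,\bd')}\kappa^{\bd+\bd'},\qquad
\omega(\bd,\bd')=\sum_i(d_{i+1}d'_i-d_id'_{i+1}),\qquad \kappa_i=\kappa^{\be_i}.
\]
Let $\mathcal C$ be the centralizer of $H=\sum\kappa_ib_i$ in $O_p\otimes\T$.

We write $E_{ac}=E_{a+n,c+n}$ $(a,c\in\Z)$ for the periodic matrix units and put
$\zeta=\sum_{a=1}^nE_{a,a+n}$. Then $L=\mathfrak{sl}_n[\zeta^{\pm1}]$, with
$e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$. The space $\s_{-e}$ is zero if $n\mid e$, and
otherwise it is spanned by the linear function
\begin{equation}\label{Se}
\Sigma_e(y)=\sum_{a=1}^ny_{a,a+e}.
\end{equation}

\subsection{Words as elements of $O_p$}
Let $\partial^L_i$ erase the first letter of a word if it is $i$, and send other words
to zero. Let $\partial_i^R$ do the same with the last letter. Both preserve $\U$.
The next lemma is a case of \cite[Th.~D]{KY}. We include the proof to fix the
normalization.

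\begin{lemma}\label{le:star}
There is a linear isomorphism $O_p\simeq\U$, inducing {\rm(\ref{gr})}, under which
$1$ is the empty word and
\begin{equation}\label{star}
b_ix=[i]*x+\frac{\partial^L_ix}{1-v^2},\qquad
xb_i=x*[i]+\frac{\partial^R_ix}{1-v^2}.
\end{equation}
\end{lemma}

\begin{proof}
Call the two operators on the right hand sides $\mathsf L_i$ and $\mathsf R_i$.
By (\ref{sh}),
\[
\partial^R_j([i]*[w])-[i]*\partial^R_j[w]=\delta_{ij}v^{-(i,w)}[w]
=\partial^L_i([w]*[j])-(\partial^L_i[w])*[j].
\]
Hence $\mathsf L_i$ commutes with $\mathsf R_j$. The $\mathsf R_j$ generate $\U$ from
the empty word, so it is enough to test (\ref{rel}) for the $\mathsf L_i$ on that word.
The first relation is clear. In the second, the terms of length three cancel by the
Serre relation. What remains is
\[
\frac{1-(v+v^{-1})v+1}{1-v^2}\,[j]=[j].
\]
So $O_p$ acts on $\U$ by the $\mathsf L_i$. Acting on the empty word gives a filtered
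map $O_p\to\U$ which induces the isomorphism (\ref{gr}), and it is therefore bijective.
The second formula in (\ref{star}) holds because $\mathsf R_i$ commutes with the action
and agrees with $\mathsf L_i$ on the empty word.
\end{proof}

We identify $O_p$ with $\U$ in this way. For example, $[i]=b_i$ and
$(1-v^2)[i,i+1]=b_ib_{i+1}-vb_{i+1}b_i$.

\subsection{The $K$ matrix}
Let $V$ have the basis $|\bs\rangle$ with $\bs\in\{0,1\}^n$, viewed as configurations
of particles on $\Z_n$. Put $\ba_i=\be_{i+1}-\be_i$ and
\[
e_i|\bs\rangle=|\bs+\ba_i\rangle,\qquad f_i|\bs\rangle=|\bs-\ba_i\rangle,
\]
where vectors with labels outside $\{0,1\}^n$ are zero. These operators are the right
and left hops across the bond $i$, which joins the sites $i$ and $i+1$. They define the
sum of the fundamental representations of $U_p(\g)$, with
$k_i|\bs\rangle=v^{s_{i+1}-s_i}|\bs\rangle$.

For $\bs,\nu\in\Z^n$ put $\bt=\bs+\sum\nu_i\ba_i$ and $N=\sum\nu_i$, and define
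\[
K(\bs,\nu)=(1-v^2)^{N}\sum_{w\text{ of content }\nu}
\langle\bt|e_{w_N}\cdots e_{w_1}|\bs\rangle\,[w].
\]
This is zero if $\bs$ or $\bt$ lies outside $\{0,1\}^n$, or if $\nu$ has a negative
entry. It belongs to $\U=O_p$ because the $e_i$ satisfy the Serre relations.
Up to conventions, it is a matrix element of the quasi $K$ matrix of \cite{KY}.

\begin{proposition}\label{pr:K}
Let $\bs,\bt\in\{0,1\}^n$ and $K=K(\bs,\nu)$. Then
\begin{equation}\label{int}
v^{t_{i+1}-t_i}Kb_i-v^{s_i-s_{i+1}}b_iK
=\sum_\pm v^{\mp1}\bigl(K(\bs,\nu\pm\be_i)-K(\bs\mp\ba_i,\nu\pm\be_i)\bigr).
\end{equation}
If moreover $\bd\in\Z^n$ satisfies $d_{j-1}+d_j=s_j+t_j$ for all $j$, then
\begin{equation}\label{key}
[\kappa^{\bd}K,H]=\sum_{i,\pm}\bigl(\kappa^{\bd}\kappa_i\,K(\bs,\nu\pm\be_i)
-\kappa_i\kappa^{\bd}\,K(\bs\mp\ba_i,\nu\pm\be_i)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $\sigma=s_{i+1}-s_i$ and $\sigma'=t_{i+1}-t_i$. For a word $w$ of content
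$\nu+\be_i$, evaluate the commutator of $f_i$ with $e_{w_{N+1}}\cdots e_{w_1}$ between
$\langle\bt|$ and $|\bs\rangle$. A letter $i$ in $w=w'iw''$ is removed and contributes
the factor
\[
-\frac{v^{c}-v^{-c}}{v-v^{-1}},\qquad c=\sigma+(i,w')=\sigma'-(i,w'').
\]
Summing over $w$ and using (\ref{sh}), we get
\[
K(\bs,\nu+\be_i)-K(\bs-\ba_i,\nu+\be_i)
=v\bigl(v^{\sigma'}K*[i]-v^{-\sigma}[i]*K\bigr).
\]
Next, $\partial^R_iK=(1-v^2)K(\bs,\nu-\be_i)$, which vanishes unless $\sigma'=1$.
Likewise $\partial^L_iK=(1-v^2)K(\bs+\ba_i,\nu-\be_i)$, which vanishes unless
$\sigma=-1$. Now (\ref{int}) follows from (\ref{star}).

The condition on $\bd$ gives $\omega(\bd,\be_i)=d_{i+1}-d_{i-1}=\sigma+\sigma'$.
So $[\kappa^{\bd}K,\kappa_ib_i]$ equals $p^{\sigma-\sigma'}\kappa^{\bd+\be_i}$ times
the left side of (\ref{int}). On the right side, the first term vanishes unless
$\sigma'=\mp1$ and the second unless $\sigma=\pm1$. The powers of $p$ thus combine to
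$p^{\sigma+\sigma'}$ and $p^{-\sigma-\sigma'}$ respectively, which is (\ref{key}).
\end{proof}

Formula (\ref{key}) says that commuting with $H$ adds one hop, either after or before
the given ones.

\subsection{The Hamiltonians $I_m$ and $J_k$}
For a single particle moving from $a$ to $c$, the element $K(\bs,\nu)$ is
\[
K_{ac}=(1-v^2)^{c-a}[a,a+1,\dots,c-1]\qquad(a\le c),
\]
with letters read modulo $n$. Thus $K_{aa}=1$ and $K_{a+n,c+n}=K_{ac}$.
For $a>c$ we have $K_{ac}=0$. Define
\begin{equation}\label{Im}
I_m=\frac1{1-v^2}\sum_{i\in\Z_n}\kappa_i\bigl(K_{i,i+1+mn}+K_{i+1,i+mn}\bigr)
\qquad(m\ge0).
\end{equation}
Then $I_0=H$, and for $m\ge1$ this is (\ref{form}) with the densities (\ref{Sm}).

We need a second, finite family. Let $1\le k\le n-1$. Consider the pairs
$r,l\in\{0,1\}^n$ such that
\begin{equation}\label{rl}
\sum_j(r_j+l_j)=k,\qquad s_j:=r_j+l_{j-1}\le1,\qquad t_j:=r_{j-1}+l_j\le1 .
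\end{equation}
Such a pair describes $k$ particles that hop simultaneously, with $r_j$ right hops and
$l_j$ left hops on the bond $j$. Put $Q(r)=\sum_jr_jr_{j+1}$ and define
\begin{equation}\label{Jk}
J_k=\sum_{(r,l)}(-v^2)^{r\cdot l}\,p^{Q(r)}\,\kappa^{r+l}K(\bs,r-l).
\end{equation}
Only pairs with $l_j\le r_j$ for all $j$ contribute. For instance $J_1=(1-v^2)H$ and
\begin{multline*}
J_2=(1-v^2)\sum_i\kappa_{i+1}\kappa_i(b_{i+1}b_i-vb_ib_{i+1})\\
+(1-v^2)^2\sum_{\{i,j\}}\kappa_i\kappa_jb_ib_j-v^2\sum_i\kappa_i^2 ,
\end{multline*}
where $\{i,j\}$ runs over pairs of distinct nonadjacent vertices.

\begin{proposition}\label{pr:H}
$[I_m,H]=0$ and $[J_k,H]=0$.
\end{proposition}

\begin{proof}
Let $X$ be the periodic matrix whose nonzero entries are
$X_{a,a+1}=X_{a+1,a}=\kappa_a$. Then
$(1-v^2)I_m=\sum_{a=1}^n\sum_cX_{ac}K_{a,c+mn}$. Formula (\ref{key}) applies to each
summand and reads
\[
[X_{ac}K_{a,c+mn},H]=\sum_{c'}X_{ac}X_{cc'}K_{a,c'+mn}
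-\sum_{a'}X_{a'a}X_{ac}K_{a',c+mn}.
\]
After summation over $a$ and $c$, both parts equal $\sum(X^2)_{ac}K_{a,c+mn}$.
The statement for $J_k$ is proved in Appendix \ref{app:J}.
\end{proof}

\subsection{Commutativity}

\begin{theorem}\label{th:yes}
The centralizer $\mathcal C$ of $H$ in $O_p\otimes\T$ is commutative. In particular
\[
[I_m,I_{m'}]=[I_m,J_k]=[J_k,J_{k'}]=0 .
\]
The elements $I_m$ $(m\ge0)$ and $J_k$ $(2\le k\le n-1)$ are algebraically independent.
\end{theorem}

\begin{proof}
Let $\tau$ be the $\F$-linear anti-involution of $O_p\otimes\T$ with $\tau(b_i)=b_{-i}$
and $\tau(\kappa_i)=\kappa_{-i}$. It fixes $H$, so it preserves $\mathcal C$. We show
that it fixes $\mathcal C$ pointwise. Then $AB=\tau(AB)=BA$ for $A,B\in\mathcal C$.

On leading terms, $\tau$ reverses words and negates their letters. It also reflects the
exponent $\bd$ of $\kappa^{\bd}$. On functions on $\hat\n$ it is induced by
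$E_{ac}\mapsto E_{1-c,1-a}$. By (\ref{Se}) it therefore fixes $\mathrm{Sym}(\s_-)$
pointwise.

Suppose that $\mathcal C$ contains a nonzero element that is odd under $\tau$.
Its leading term in $\U_N\otimes\T$ is odd and commutes with $\sum\kappa_i[i]$.
Grade $\U\otimes\T$ by the exponent of $\kappa$ minus the content, and take a nonzero
component
\[
x^\mu=\sum_\nu x_\nu\otimes\kappa^{\nu+\mu}\qquad(\mu\in\Z^n\text{ fixed}),
\]
where $x_\nu$ has content $\nu$. This component also commutes with $\sum\kappa_i[i]$:
\[
\sum_{i,\nu}\bigl(p^{\omega(\nu+\mu,\be_i)}x_\nu*[i]
-p^{-\omega(\nu+\mu,\be_i)}[i]*x_\nu\bigr)=0 .
\]
Scale it so that its coefficients lie in $R$ and $\bar x=\sum\bar x_\nu\neq0$.
With $\mathbf y=(y_i)_{i\in\Z_n}$, Lemma \ref{le:flow} gives
\[
2\mathcal D\bar x+\sum_\nu\omega(\nu+\mu,\mathbf y)\,\bar x_\nu=0 .
\]
Let $P=\sum P_\nu$ be the part of $\bar x$ of lowest order and $P'$ the part of the next
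order. Then $DP=0$, so $P\in\mathrm{Sym}(\s_-)$, and
\begin{equation}\label{next}
2DP'+\omega(\mu,\mathbf y)P+\sum_\nu\omega(\nu,\mathbf y)P_\nu=0 .
\end{equation}

Evaluate (\ref{next}) at $y=y^1+y^2$, with $y^1\in L_1$ and
$y^2\in\bigoplus_{e\ge2}\s_e$. The first term vanishes since $Dy=0$. For the last term
choose $\eta\in L_0$ with $\alpha_j(\eta)=\omega(\be_j,\mathbf y)$. This is possible
because $\sum_j\omega(\be_j,\cdot)=0$. Then
\[
\sum_\nu\omega(\nu,\mathbf y)P_\nu(y)=dP_y([\eta,y])=\langle S,[\eta,y]\rangle
\]
for some $S\in\s_-$. Here $\langle S,[\eta,y^2]\rangle=0$ since $\s$ is abelian. Also
$\langle S,[\eta,y^1]\rangle$ is a multiple of
$\langle f,[\eta,y^1]\rangle=\omega(\mathbf y,\mathbf y)=0$.
So $\omega(\mu,\mathbf y)P(y)=0$ on the linear space of all such $y$. That space contains
$\s_+$, on which $P$ is not identically zero. Hence $\omega(\mu,\cdot)=0$.

This means $\mu_{i+1}=\mu_{i-1}$ for all $i$, and therefore $\mu_{-i}=\mu_i$.
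So the component $x^\mu$ is itself odd under $\tau$, and so is $P$. This is impossible
for a nonzero element of $\mathrm{Sym}(\s_-)$. Commutativity follows.

Finally, remove the powers of $1-v^2$ from the leading terms of $I_m$ and $J_k$, and set
$p=\kappa_i=1$. For $I_m$ we get a function with linear part $\Sigma_{mn+1}$.
For $J_k$ the leading term has $l=0$. It is a sum of products of descending words, one
factor for each maximal run of consecutive bonds in $r$. Only the single words
$[i+k-1,\dots,i]$ contribute to the linear part, which is $(-1)^{k-1}\Sigma_k$.
These linear parts are linearly independent. So the functions are algebraically
independent, and then so are the $I_m$ and $J_k$.
\end{proof}

\begin{remark}
Substituting the XXZ densities of \cite{KP} for the $b_i$ gives a spin chain coupled to
the bond variables $\kappa_i$, with commuting Hamiltonians $I_m$ and $J_k$.
The reflection matrix $K_{\rm tr}(z)$ of \cite{KP} intertwines all of them with their
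images under $z\to z^{-1}$, since it does so for each $b_i$.
\end{remark}

\section{The limit $p\to1$}\label{sec:lim}

Let $\mathfrak o\subset L$ be the fixed point subalgebra of
$E_{ac}\mapsto-(-1)^{c-a}E_{ca}$. By \cite{UI}, the relations (\ref{rel}) at $p=1$
present $U(\mathfrak o)$, with $b_i=E_{i,i+1}+E_{i+1,i}$. Up to linear combinations,
the Uglov--Ivanov Hamiltonians are
\begin{equation}\label{UIH}
I^{\rm UI}_0(\kappa)=\sum_i\kappa_ib_i,\qquad
I^{\rm UI}_m(\kappa)=\bigl(\zeta^m+(-1)^{mn}\zeta^{-m}\bigr)\sum_i\kappa_ib_i
\quad(m\ge1).
\end{equation}

Let $O_R$ be the $R$-algebra presented by (\ref{rel}), so that
$O_R/(p-1)O_R=U(\mathfrak o)$. Choose monomials in the $b_i$ whose counterparts in the
$e_i$ form a basis of $U(\n)$. They span $O_R$ by Nakayama's lemma, applied in each
degree. They are independent in $O_p$ by a dimension count. Hence $O_R$ is a free
$R$-module contained in $O_p$. Let $\T_R$ be the $R$-span of the $\kappa^{\bd}$.

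Let $\varepsilon:O_p\to\F$ be the homomorphism $b_i\mapsto0$, and define
\[
\sum_{j\ge0}\gamma_jz^j=\Bigl(\sum_{m\ge0}\varepsilon(K_{0,mn})z^m\Bigr)^{-1},\qquad
\hat I_m=\sum_{j=0}^m\gamma_jI_{m-j}.
\]
We have $\gamma_0=1$, so the $\hat I_m$ are again of the form (\ref{form}). Put also
\[
G_j(\kappa)=\sum\kappa_{i_1}^2\cdots\kappa_{i_j}^2,
\]
summed over the $j$-element subsets of $\Z_n$ containing no two neighbours.
These are the integrals of the classical Volterra lattice.

\begin{theorem}\label{th:lim}
The elements $\hat I_m$ and $J_k$ belong to $O_R\otimes\T_R$. At $p=1$,
\[
\hat I_m=I^{\rm UI}_m(\kappa),\qquad J_{2j}=(-1)^jG_j(\kappa).
\]
\end{theorem}

The proof is in Appendix \ref{app:lim}.

\section{Reduction to scalar couplings}\label{sec:red}

Set $v=e^\hbar$, and let $\hat O$ be the $\hbar$-adic completion of $O_R$.
The matrix $\omega_{ij}=\omega(\be_i,\be_j)$ has rank $2g$, where
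$g=\lfloor(n-1)/2\rfloor$. Its column space $\Pi\subset\C^n$ is a symplectic space.
In the coordinates $\log\kappa_i$, it is the tangent space to the level sets of the
central monomials. These monomials are $\prod_i\kappa_i$ for odd $n$, and
$\prod_i\kappa_{2i}$, $\prod_i\kappa_{2i+1}$ for even $n$.

Call $\kappa^0\in(\C^\times)^n$ \emph{regular} if the differentials of $G_1,\dots,G_g$
at $\kappa^0$ are linearly independent on $\Pi$. The regular points form a nonempty
Zariski open set. To see this, use a lexicographic order beginning with
$\kappa_1>\kappa_3>\dots>\kappa_{2g-1}$. The leading monomial of $G_j$ is
$(\kappa_1\kappa_3\cdots\kappa_{2j-1})^2$. The exponents of these monomials and of the
central ones are linearly independent. So the $G_j$ and the central monomials are
algebraically independent, and the Jacobian criterion applies.

\begin{theorem}\label{th:red}
For every regular $\kappa^0$ there is an $R$-algebra homomorphism
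\[
\rho:\mathcal C\cap(O_R\otimes\T_R)\longrightarrow\hat O,\qquad
\rho(A)\equiv\bar A|_{\kappa=\kappa^0}\pmod\hbar .
\]
In particular, the elements $\rho(\hat I_m)\in\hat O$ commute with each other and satisfy
$\rho(\hat I_m)\equiv I^{\rm UI}_m(\kappa^0)$ modulo $\hbar$.
\end{theorem}

\begin{proof}
The common kernel of $dG_1,\dots,dG_g$ in $\Pi$ has dimension $g$. Choose a Lagrangian
subspace of $\Pi$ transversal to it, with a basis $u_1,\dots,u_g$. Complete this to a
symplectic basis by $u'_1,\dots,u'_g$, so that
$\omega_{ij}=\sum_a(u'_{ai}u_{aj}-u_{ai}u'_{aj})$. The operators
\[
\kappa_i=\kappa^0_i\exp\sum_{a=1}^g\Bigl(u_{ai}x_a+\hbar u'_{ai}\frac{\partial}{\partial x_a}\Bigr)
\]
on $\C[[x_1,\dots,x_g]][[\hbar]]$ satisfy (\ref{kap}).

Let $\mathcal M$ be the $\hbar$-adic completion of $O_R\otimes_\C\C[[x_1,\dots,x_g]]$.
It is a left module over $O_R\otimes\T_R$ and a right module over $\hat O$, and the two
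actions commute. Since $2g\le n-1$, we may define
\[
\Phi_j=(-1)^jJ_{2j}-G_j(\kappa^0)\qquad(1\le j\le g).
\]
These commute by Theorem \ref{th:yes}. By Theorem \ref{th:lim}, they act on
$\mathcal M/\hbar\mathcal M=U(\mathfrak o)\otimes\C[[x]]$ as multiplication by
\[
G_j\bigl((\kappa^0_ie^{\sum_au_{ai}x_a})_i\bigr)-G_j(\kappa^0).
\]
By transversality these $g$ series form a coordinate system of $\C[[x]]$.
They are therefore a regular sequence on $U(\mathfrak o)\otimes\C[[x]]$, with quotient
$U(\mathfrak o)$.

If an operator on a complete torsion-free $\C[[\hbar]]$-module is injective modulo
$\hbar$, its cokernel is again complete and torsion-free. Apply this to
$\Phi_1,\dots,\Phi_g$ in turn. It follows that
\[
\mathcal N=\mathcal M\Big/\sum_j\Phi_j\mathcal M
\]
is complete and torsion-free, with $\mathcal N/\hbar\mathcal N=U(\mathfrak o)$.
Hence $\mathcal N$ is a free right $\hat O$-module of rank one, generated by the class
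$|0\rangle$ of $1$.

An element $A\in\mathcal C\cap(O_R\otimes\T_R)$ commutes with the $\Phi_j$. So it acts on
$\mathcal N$, commuting with the right action of $\hat O$. Define $\rho(A)$ by
$A|0\rangle=|0\rangle\rho(A)$. Then $AB|0\rangle=|0\rangle\rho(A)\rho(B)$, so $\rho$ is a
homomorphism. Modulo $\hbar$, passing to $\mathcal N$ means setting $x=0$, that is,
$\kappa=\kappa^0$.
\end{proof}

\section{Summary}\label{sec:sum}

With nonzero scalar couplings and generic $p$, the Hamiltonian $\sum\kappa_ib_i$ has
higher integrals of motion in $O_p(\g)$ only for $\g=A^{(1)}_1$. This answers the
question of \cite{KP} in its original form for all affine types.
For $A^{(1)}_{n-1}$ we have given two deformations of the Uglov--Ivanov hierarchy.
The first is exact in $p$ and keeps the form (\ref{form}), with $p$-commuting couplings.
The second keeps scalar couplings and lies in the completed Onsager algebra.

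The series of Theorem \ref{th:red} are formal, and we have not studied their
convergence. That theorem does not cover equal couplings, which are not regular.
We have not decided whether either deformation has a counterpart for the other affine
types, nor have we computed the spectra of the $I_m$.

\appendix

\section{Proof of Proposition \ref{pr:H} for $J_k$}\label{app:J}

By (\ref{rl}), formula (\ref{key}) applies to each summand of (\ref{Jk}) with
$\bd=r+l$. So $[J_k,H]$ is a sum of terms, each obtained from a pair $(r,l)$ by adding
one hop after or before the others. Let $r'_j$ and $l'_j$ count all the right and left
hops on the bond $j$, and now put $\bd=r'+l'$. Let $a$ be the site where the extra hop
starts if it comes after, or ends if it comes before.
Write $\bs,\bt\in\{0,1\}^n$ for the initial and final states of the whole process.
In both cases
\begin{equation}\label{tot}
r'_j+l'_{j-1}=s_j+\delta_{ja},\qquad r'_{j-1}+l'_j=t_j+\delta_{ja},
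\end{equation}
and the term is a scalar multiple of $\kappa^{\bd}K(\bs,r'-l')$.

Fix $(r',l',a)$. We show that the scalars add up to zero. We may assume
$l'_j\le r'_j$ for all $j$, since otherwise $K(\bs,r'-l')=0$. By (\ref{tot}),
$r'_j\le1$. So each bond carries no hop $(d_j=0)$, one right hop $(d_j=1)$, or one hop
in each direction $(d_j=2)$. A bond with $d_j=2$ can meet another nonempty bond only
at the site $a$.

Terms with the extra hop after exist exactly when $t_a=0$, and there is one for each hop
leaving $a$. Terms with the extra hop before exist exactly when $s_a=0$, and there is one
for each hop arriving at $a$. If the extra hop is on the bond $i$, the scalar is
\[
\pm(-v^2)^{r\cdot l}\,p^{\,Q(r)\pm(d_{i+1}-d_{i-1})},
\]
with the upper signs for after and the lower signs for before. We drop the overall sign
and divide by $(-v^2)^{r'\cdot l'}p^{Q(r')}$. The possible cases are then as follows.
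\[
\begin{array}{c|c|c}
(d_{a-1},d_a)&\text{after}&\text{before}\\ \hline
(1,1)&p^{-2}&p^{-2}\\
(2,0)\text{ or }(0,2)&-p^{-4}&-p^{-4}\\
(2,1)&p^{-3},\ -p^{-3}&\text{none}\\
(1,2)&\text{none}&p^{-3},\ -p^{-3}\\
(2,2)&\text{none}&\text{none}
\end{array}
\]

We verify the rows, using $Q(r'-\be_i)=Q(r')-r'_{i-1}-r'_{i+1}$.
In the first row $d_{a+1}=r'_{a+1}$ and $d_{a-2}=r'_{a-2}$. The two exponents are
\[
(-1-r'_{a+1})+(d_{a+1}-1)=-2,\qquad(-1-r'_{a-2})-(1-d_{a-2})=-2 .
\]
In the second row the double bond is isolated, and removing either hop only lowers
$r\cdot l$ by one. In the third row $d_{a-2}=0$ and $d_{a+1}=r'_{a+1}$. Removing the right
hop on the bond $a$ gives the exponent $(-1-r'_{a+1})+(d_{a+1}-2)=-3$. Removing the left
hop on the bond $a-1$ gives $(-v^2)^{-1}p^{d_a-d_{a-2}}=-p^{-3}$. In the fourth row
$d_{a+1}=0$ and $d_{a-2}=r'_{a-2}$. Removing the right hop on the bond $a-1$ gives the
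exponent $(-1-r'_{a-2})-(2-d_{a-2})=-3$. Removing the left hop on the bond $a$ gives
$(-v^2)^{-1}p^{d_{a-1}-d_{a+1}}=-p^{-3}$.

In every row the two columns have the same sum. Hence $[J_k,H]=0$. \qed

\section{Proof of Theorem \ref{th:lim}}\label{app:lim}

For one particle, (\ref{int}) reads
\begin{multline}\label{one}
v^{\delta_{c,i+1}-\delta_{c,i}}K_{ac}b_i-v^{\delta_{a,i}-\delta_{a,i+1}}b_iK_{ac}\\
=v^{-1}(\delta_{c,i}K_{a,c+1}-\delta_{a,i+1}K_{a-1,c})
+v(\delta_{c,i+1}K_{a,c-1}-\delta_{a,i}K_{a+1,c}),
\end{multline}
where the Kronecker symbols are taken modulo $n$. Applying $\varepsilon$ with $i\equiv c$
gives
\[
\varepsilon(K_{a,c+1})=\delta_{a,c+1}\,\varepsilon(K_{a-1,c})
+v^2\delta_{a,c}\,\varepsilon(K_{a+1,c}).
\]
Since $n\ge3$, it follows that $\varepsilon(K_{ac})=0$ unless $a\equiv c$, and that
$\varepsilon(K_{a,a+mn})$ is independent of $a$. Hence the elements
$\hat K_{ac}=\sum_j\gamma_jK_{a,c-jn}$ satisfy (\ref{one}), with $\hat K_{aa}=1$ and
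$\varepsilon(\hat K_{ac})=0$ for $a<c$. For $a<c$ put
\[
Y_{ac}=\frac{\hat K_{ac}}{1-v^2},\qquad B_{ac}=E_{ac}-(-1)^{c-a}E_{ca}\in\mathfrak o ,
\]
where we take the traceless part of $B_{ac}$ if $a\equiv c$.
We claim that $Y_{ac}\in O_R$ and $\bar Y_{ac}=B_{ac}$.

Two observations are needed. First, the $B_{ac}$, with $B_{aa}=0$, satisfy (\ref{one}) at
$v=1$. This holds because the $E_{ac}$ do, and $b_i$ is fixed by the involution defining
$\mathfrak o$. Second, the center of $U(\mathfrak o)$ is $\C$. Indeed, an invariant
tensor in $\mathfrak o^{\otimes j}$ with $j\ge1$ is a Laurent polynomial in
$\zeta_1,\dots,\zeta_j$ with values in $\mathfrak{sl}_n^{\otimes j}$. At generic points,
evaluation maps $\mathfrak o$ onto $\mathfrak{sl}_n^{\oplus j}$, so the tensor vanishes.

We prove the claim by induction on $N=c-a$, starting from $Y_{a,a+1}=b_a$.
For $N\ge2$, take (\ref{one}) for the pair $(a,c-1)$ with $i\equiv c-1$. It expresses
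$Y_{ac}-\delta_{a,c}Y_{a-1,c-1}$ over $R$ through the generators and shorter $Y$'s.
This settles the case $n\nmid N$.

If $n\mid N$, it shows that the $Y_{a,a+N}$ for different $a$ differ by elements of $O_R$
with the expected values at $p=1$. By (\ref{one}), $Y_{a,a+N}$ commutes with $b_i$ when
$a\not\equiv i,i+1$, and such an $a$ exists for each $i$. Thus
$[Y_{a,a+N},b_i]\in O_R$ for all $a$ and $i$. If $Y_{a,a+N}$ had a pole at $p=1$, its
leading coefficient would be a nonzero central element of $U(\mathfrak o)$ killed by
$\varepsilon$. This is impossible, so $Y_{a,a+N}\in O_R$. The difference
$\bar Y_{a,a+N}-B_{a,a+N}$ is independent of $a$, hence central, and it is killed by
$\varepsilon$. So it vanishes, and the claim is proved.

Now $\hat I_0=H$, and for $m\ge1$ we have
$\hat I_m=\sum_i\kappa_i(Y_{i,i+1+mn}+Y_{i+1,i+mn})$. The statement for $\hat I_m$ follows
from
\[
B_{i,i+1+mn}+B_{i+1,i+mn}=\bigl(\zeta^m+(-1)^{mn}\zeta^{-m}\bigr)(E_{i,i+1}+E_{i+1,i}).
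\]

It remains to treat $J_k$. Consider a nonzero summand of (\ref{Jk}) with
$\nu=r-l\ne0$. Then $\nu\in\{0,1\}^n$, and $s_j=t_{j+1}=1$ whenever $\nu_j=1$.
Since $k<n$, there is an $i$ with $\nu_i=1$ and $\nu_{i-1}=0$. Put $\nu'=\nu-\be_i$.
Its final state $\bt-\ba_i$ lies in $\{0,1\}^n$, and $\nu'$ inherits the property just
stated. Formula (\ref{int}) for $\nu'$ gives
\[
K(\bs,\nu)=K(\bs,\nu')\,b_i-v^{2-s_{i+1}}\,b_i\,K(\bs,\nu').
\]
For $\nu'=0$ this is $(1-v^2)b_i$. By induction $K(\bs,\nu)\in(1-v^2)O_R$.
Hence $J_k\in O_R\otimes\T_R$, and only the summands with $r=l$ survive at $p=1$.
For these, (\ref{rl}) says that $k=2j$ and that $r$ marks $j$ bonds, no two of them
neighbours. Their sum at $p=1$ is $(-1)^jG_j(\kappa)$. \qed

\begin{thebibliography}{BCP}

\bibitem[AV]{AV} A.~Appel and B.~Vlaar,
Boundary transfer matrices arising from quantum symmetric pairs, arXiv:2410.21654.

\bibitem[B]{B} P.~Baseilhac,
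Deformed Dolan--Grady relations in quantum integrable models,
Nucl. Phys. B {\bf 709} (2005) 491--521.

\bibitem[BB]{BB} P.~Baseilhac and S.~Belliard,
Generalized $q$-Onsager algebras and boundary affine Toda field theories,
Lett. Math. Phys. {\bf 93} (2010) 213--228.

\bibitem[BCP]{BCP} P.~Baseilhac, N.~Cramp\'e and R.~A.~Pimenta,
Higher rank classical analogs of the Askey--Wilson algebra from the $sl_N$ Onsager algebra,
arXiv:1811.02763.

\bibitem[BK]{BK} P.~Baseilhac and K.~Koizumi,
A deformed analogue of Onsager's symmetry in the XXZ open spin chain,
J. Stat. Mech. (2005) P10005.

\bibitem[DG]{DG} L.~Dolan and M.~Grady,
Conserved charges from self-duality, Phys. Rev. D {\bf 25} (1982) 1587--1604.

\bibitem[E]{E} B.~Enriquez,
Quantum principal commutative subalgebra in the nilpotent part of $U_q\widehat{sl}_2$
and lattice KdV variables, arXiv:hep-th/9402145.

\bibitem[Kac]{Kac} V.~G.~Kac,
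{\em Infinite dimensional Lie algebras}, third ed., Cambridge University Press (1990).

\bibitem[Ko]{Ko} S.~Kolb,
Quantum symmetric Kac--Moody pairs, Adv. Math. {\bf 267} (2014) 395--469.

\bibitem[KP]{KP} A.~Kuniba and V.~Pasquier,
Quantum spin chains from Onsager algebras and reflection $K$-matrices, arXiv:1907.07881.

\bibitem[KY]{KY} S.~Kolb and M.~Yakimov,
Symmetric pairs for Nichols algebras of diagonal type via star products, arXiv:1901.00490.

\bibitem[L]{L} G.~Lusztig,
{\em Introduction to quantum groups}, Birkh\"auser (1993).

\bibitem[On]{On} L.~Onsager,
Crystal statistics. I. A two-dimensional model with an order-disorder transition,
Phys. Rev. {\bf 65} (1944) 117--149.

\bibitem[Ro]{Ro} M.~Rosso,
Quantum groups and quantum shuffles, Invent. Math. {\bf 133} (1998) 399--416.

\bibitem[Se]{Se} A.~Sevostyanov,
Regular nilpotent elements and quantum groups, Commun. Math. Phys. {\bf 204} (1999) 1--16.

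\bibitem[Sk]{Sk} E.~K.~Sklyanin,
Boundary conditions for integrable quantum systems, J. Phys. A {\bf 21} (1988) 2375--2389.

\bibitem[T]{T} P.~Terwilliger,
The alternating PBW basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$,
arXiv:1902.00721.

\bibitem[UI]{UI} D.~B.~Uglov and I.~T.~Ivanov,
$sl(N)$ Onsager's algebra and integrability, J. Stat. Phys. {\bf 82} (1996) 87--113.

\bibitem[V]{V} A.~Yu.~Volkov,
Quantum Volterra model, Phys. Lett. A {\bf 167} (1992) 345--355.

\bibitem[Z]{Z} H.~Zhu,
PBW bases and centralisers for the $q$-Onsager algebra, arXiv:2607.10097.

\bibitem[ZS]{ZS} V.~E.~Zakharov and E.~I.~Schulman,
On additional motion invariants of classical Hamiltonian wave systems,
Physica D {\bf 29} (1988) 283--320.

\end{thebibliography}

\end{document}
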